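\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=450pt,textheight=675pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Splitting and Stability of Toric Fano Manifolds of Large Picard Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Building on work of Casagrande and \O bro, we prove the splitting conjecture of Assarf, Joswig and Paffenholz. A toric Fano manifold of dimension $d$ which does not have the del Pezzo surface of degree six as a factor has Picard number at most $5d/3$, and equality holds precisely for the powers of one threefold. The previous bound, due to Assarf and Nill, has the form $2d-c\sqrt{d}$. The main step is a linear estimate for the number of vertices of level $-1$ with respect to an arbitrary facet of a smooth Fano polytope. As an application, we study the largest Picard number of a toric Fano $d$-fold with $\mu$-stable tangent bundle, which equals $d+2$ for $d=4,5,6$ by work of Reynolds and Wuebben. Using the combinatorial description of stability of equivariant sheaves, we show that for all $d \geq 4$ it is at least $\lfloor 5d/4 \rfloor+1$ and less than $5d/3$.
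\end{abstract}

\section{Introduction}

Casagrande has proved that the Picard number of a toric Fano manifold\footnote{All varieties in this paper are complex. A Fano manifold is a nonsingular projective variety with ample anticanonical bundle, and $\mu$-stability always refers to this polarisation.} $X$ of dimension $d$ satisfies $\rho(X) \leq 2d$ \cite{Cas2}. Equality holds only for the powers of the del Pezzo surface $S_{6}$ of degree six, i.e.~the blow-up of $\mathbb{P}^{2}$ in the three torus fixed points. One therefore expects $X$ to have $S_{6}$ as a factor as soon as $\rho(X)$ is close to $2d$. The first goal of this paper is to determine exactly how close it has to be.

Write $\rho(X)=2d-k$. \O bro has classified the case $k=1$ \cite{Obr} and Assarf, Joswig and Paffenholz have classified the case $k=2$ \cite{AJP}. The latter authors conjecture that, whenever $d \geq 3k$, the manifold $X$ is the product of a power of $S_{6}$ and a toric Fano manifold of dimension $3k$ or $3k+1$, according to the parity of $d+k$. Assarf and Nill have proved a qualitative form of the conjecture, in which the dimension of the remaining factor is bounded by a quadratic polynomial in $k$ \cite{AN}. For $X$ without a factor $S_{6}$, this gives an estimate of the form $\rho(X) \leq 2d-c\sqrt{d}$ with $c>0$. To our knowledge, no bound linear in $k$ was known.

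In this paper, we prove the conjecture and describe the extremal case. Let $Y$ be the toric Fano threefold of Picard number $5$ which is a nontrivial $S_{6}$-bundle over $\mathbb{P}^{1}$ (Example \ref{ex. basic}).

\begin{theorem}[Theorem \ref{thm. main}, Corollary \ref{cor. AJP}] \label{thm. intro1}
Let $X$ be a toric Fano manifold of dimension $d$ which does not have $S_{6}$ as a factor. Then
\begin{equation*}
\rho(X) \leq \frac{5d}{3},
\end{equation*}
with equality if and only if $X$ is a power of $Y$. Consequently, any toric Fano $d$-fold of Picard number $2d-k$ is the product of a power of $S_{6}$ and a toric Fano manifold of dimension at most $3k$.
\end{theorem}

\noindent Like the papers just mentioned, we sort the vertices of the Fano polytope of $X$ by their level with respect to a facet, and we use the special facets of Casagrande and \O bro. There are two new ingredients. The first is a packing argument for rectangles, which controls the vertices of level $-1$ for \emph{every} facet (Proposition \ref{prop. count}). The second is the choice of the facet. We take a special facet of the quotient by all hexagons in the polytope and lift it to a suitable intermediate quotient. As a by-product, we obtain the sharp bound $\rho(X) \leq 3d/2$ when the polytope contains no hexagon at all (Theorem \ref{thm. nohex}).

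Our second goal concerns tangent bundles. Klyachko's description of equivariant vector bundles by filtrations \cite{Kly}, together with Kool's result that $\mu$-stability of a reflexive equivariant sheaf can be tested on equivariant subsheaves \cite[Subsect.~4.4]{Koo}, turns stability of $\mathcal{T}_{X}$ into a condition on a weighted configuration of lines. This condition has been made explicit by Hering, Nill and S\"u\ss{} \cite{HNS}. Denote by $\rho^{s}(d)$ the largest Picard number of a toric Fano $d$-fold with $\mu$-stable tangent bundle. The classifications of Reynolds \cite{Rey} and Wuebben \cite{Wue} give $\rho^{s}(d)=d+2$ for $d=4,5,6$, and Wuebben constructs examples showing $\rho^{s}(d) \geq d+2$ for all $d \geq 4$. This leaves open whether $d+2$ is the maximum in every dimension. We show that it is not, and that the excess grows linearly.

\begin{theorem}[Corollary \ref{cor. stable}] \label{thm. intro2}
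For all $d \geq 4$ we have
\begin{equation*}
\left\lfloor \frac{5d}{4} \right\rfloor + 1 \leq \rho^{s}(d) < \frac{5d}{3}.
\end{equation*}
In particular, $\rho^{s}(d)>d+2$ for all $d \geq 8$.
\end{theorem}

\noindent We do not determine the exact value of $\rho^{s}(d)$.

\section{Vertices of Smooth Fano Polytopes}

In this section, we study the vertices of a smooth Fano polytope near an arbitrary facet. After fixing notation, we will count the vertices of level $-1$. The count leaves out the vertices of certain pentagons and hexagons. Subsequently, we will show that these polygons can be divided out.

\begin{definition}
Let $N$ be a lattice of rank $d$ with dual lattice $M$. A \emph{smooth Fano polytope} is a polytope $P \subset N_{\R}$ containing $0$ in its interior, such that the vertices of each facet form a basis of $N$. We denote its set of vertices by $V$ and put $\rho(P)=|V|-d$. We identify a facet with its set of vertices.\footnote{We allow $d=0$, in which case $V$ is empty and the empty set is the only facet.} For a facet $F$, let $u_{F} \in M$ be the linear form equal to $1$ on $F$. The integer $u_{F}(v)$ is called the \emph{level} of $v \in V$ with respect to $F$. \hfill $\oslash$
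\end{definition}

\noindent Note that $u_{F}(v) \leq 0$ for all $v \in V \setminus F$. The cones over the faces of $P$ form the fan of a toric Fano manifold of Picard number $\rho(P)$, and every toric Fano manifold arises in this way. Suppose $N_{\R}=U_{1} \oplus U_{2}$ and $V \subset U_{1} \cup U_{2}$. Then the facets of $P$ are the unions of a facet of $P \cap U_{1}$ and a facet of $P \cap U_{2}$. Hence both $P \cap U_{i}$ are smooth Fano polytopes and the manifold of $P$ is the product of their manifolds. In this case, we call $P$ the \emph{sum} of the $P \cap U_{i}$.

\begin{example} \label{ex. basic}
Let $a,b$ be a basis of a lattice of rank two. The \emph{pentagon} has vertices $\pm a$, $\pm b$, $a+b$. The \emph{hexagon} has vertices $\pm a$, $\pm b$, $\pm(a+b)$ and corresponds to $S_{6}$. Now let $a,b,e$ be a basis of a lattice of rank three. The \emph{skew bipyramid} has as its vertices those of the hexagon together with $e$ and $a-e$. It corresponds to the threefold $Y$. \hfill $\oslash$
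\end{example}

Fix a facet $F=\{e_{1}, \ldots, e_{d}\}$ of $P$. We write $v=\sum_{i} v_{i}e_{i}$ and $\ell(v)=u_{F}(v)=\sum_{i} v_{i}$, and we define
\begin{equation*}
\Neg(v)=\{i \ | \ v_{i}<0\}, \qquad \Pos(v)=\{i \ | \ v_{i}>0\}.
\end{equation*}
For each $i$, there is a unique vertex $o_{i} \neq e_{i}$ such that $F_{i}=(F \setminus \{e_{i}\}) \cup \{o_{i}\}$ is a facet. We say $o_{i}$ is \emph{opposite} to $e_{i}$ in $F$. Since $F$ and $F_{i}$ are bases lying on different sides of their common wall, the $i$th coordinate of $o_{i}$ is $-1$. The following facts are well known (see \cite{Nil}, \cite{Obr}).

\begin{proposition} \label{prop. basic}
In this notation, the following hold.
\begin{enumerate}
\item[$\mathrm{(i)}$] If $v \in V$, $i \in \Neg(v)$ and $v \neq o_{i}$, then $(1-\ell(o_{i})) \, |v_{i}| \leq -\ell(v)$.
\item[$\mathrm{(ii)}$] If $x \in V$ has level $0$, then $\Neg(x) \neq \varnothing$, and $x=o_{i}$ and $x_{i}=-1$ for all $i \in \Neg(x)$. In particular, the sets $\Neg(x)$ of distinct vertices $x$ of level $0$ are disjoint.
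\item[$\mathrm{(iii)}$] If $v,w \in V$ and $v+w \in F$, then $F$ contains exactly one of $v,w$, and exchanging it for the other gives a facet.
\end{enumerate}
\end{proposition}
\begin{proof}
Evaluation on $F_{i}$ shows $u_{F_{i}}(v)=\ell(v)+(\ell(o_{i})-1)v_{i}$. In (i) we have $v \notin F_{i}$, so this number is at most $0$. Part (ii) follows from (i), because $\ell(o_{i}) \leq 0$. In (iii), the levels of $v,w$ are at most $1$ and add up to $1$. So we may assume $v \in F$. Then $w=(v+w)-v$ has level $0$ and is opposite to $v$ by (ii).
\end{proof}

\subsection{Vertices of Level $-1$}

\begin{definition}
For $x \in V \setminus F$, let $t(x)$ be the number of indices $i$ with $o_{i}=x$. We call $x$ a \emph{neighbour} of $F$ if $t(x)>0$, and \emph{remote} otherwise. A neighbour is \emph{short} if it is of the form $e_{j}-e_{i}$. A two-dimensional linear subspace of $N_{\R}$ is a \emph{del Pezzo plane} of $P$ if it is spanned by vectors $a,b$ such that $\pm a$, $\pm b$, $a+b \in V$. \hfill $\oslash$
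\end{definition}

\noindent A vertex $x$ of level $0$ is a neighbour with $t(x)=|\Neg(x)|$, and it is short if and only if $t(x)=1$. The next proposition is the key to Theorem \ref{thm. intro1}.

\begin{proposition} \label{prop. count}
Let $F$ be any facet of a smooth Fano polytope $P$. Let $R$ be the set of remote vertices of level $-1$ which lie in no del Pezzo plane. Then each element of $R$ can be assigned to a neighbour of $F$ in such a way that every neighbour $x$ receives at most $t(x)$ elements and the short neighbours receive none.
\end{proposition}
\begin{proof}
\emph{Step 1: the shape of $y \in R$.} Let $i \in \Neg(y)$. By Proposition \ref{prop. basic}(i), the vertex $x=o_{i}$ has level $0$ and $y_{i}=-1$. In particular, all coordinates of $y$ are at least $-1$. In the basis $F_{i}$ we have
\begin{equation*}
y=x+\sum_{j \neq i}(y_{j}-x_{j})e_{j},
\end{equation*}
so $y$ has level $0$ with respect to $F_{i}$. Proposition \ref{prop. basic}(ii), applied to $F_{i}$, gives:
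\begin{enumerate}
\item[(a)] $y_{j}-x_{j} \geq -1$ for all $j$, and $y$ is opposite to $e_{j}$ in $F_{i}$ for all $j \in \Neg(y-x)$.
\end{enumerate}
Note that $\Neg(y-x)$ is disjoint from $\Neg(x)$. Next we claim:
\begin{enumerate}
\item[(b)] if $x'$ is a vertex of level $0$ and $\Neg(x')$ meets $\Neg(y-x)$, then $x'_{i}>0$.
\end{enumerate}
Indeed, let $j$ lie in both sets. Then $x' \neq x$, so $x'_{i} \geq 0$. If $x'_{i}=0$, then $x'$ has level $0$ with respect to $F_{i}$ and negative coordinate at $e_{j}$. So $x'$ is opposite to $e_{j}$ in $F_{i}$. By (a) this means $x'=y$, which is absurd.

We deduce $\Neg(y) \subset \Neg(x)$. For suppose $j \in \Neg(y) \setminus \Neg(x)$. Then $x'=o_{j}$ has level $0$ and $j \in \Neg(y-x)$, so $x'_{i}>0$ by (b). Hence $y_{i}-x'_{i} \leq -2$, which contradicts (a) with $j$ in the role of $i$. It follows that $x=x(y)$ does not depend on the choice of $i \in \Neg(y)$, and (a), (b) hold for every such $i$.

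\noindent \emph{Step 2: rectangles.} Let $x=x(y)$, $t=t(x)$ and $A(y)=\Neg(y-x)$. If $j \in A(y)$, then $j \notin \Neg(x)$, so $x_{j}>y_{j} \geq 0$. Therefore
\begin{equation*}
\Neg(y) \times A(y) \subset \Neg(x) \times \Pos(x).
\end{equation*}
The right hand side has at most $t^{2}$ elements, because the positive coordinates of $x$ add up to $t$. The coordinates of $y-x$ add up to $-1$, are equal to $-1$ on $A(y)$, are at least $1$ on $\Neg(x) \setminus \Neg(y)$ and are nonnegative elsewhere. Hence
\begin{equation} \label{eqn. area}
|\Neg(y)|+|A(y)| \geq t+1.
\end{equation}
Both sets are nonempty, so the rectangle $\Neg(y) \times A(y)$ has at least $t$ elements. The rectangles of distinct elements of $R$ are disjoint, since by (a) any pair $(i,j)$ in the rectangle determines $y$.

\noindent \emph{Step 3: the assignment.} If $x(y)$ is not short, we assign $y$ to $x(y)$ and say $y$ is of the first kind. Otherwise $x(y)=e_{j}-e_{i}$ for some $i,j$, so $y=-e_{i}$ and $A(y)=\{j\}$. In this case, we assign $y$ to $o_{j}$ and say $y$ is of the second kind with \emph{parent} $j$. If $o_{j}$ has level $0$, then $i \in \Pos(o_{j})$ by (b). So if $o_{j}$ were short, it would equal $e_{i}-e_{j}$, and $y$ would lie in the del Pezzo plane given by $a=e_{i}$, $b=e_{j}-e_{i}$. Hence short neighbours receive nothing.

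Distinct elements $-e_{i}$, $-e_{i'}$ of the second kind have distinct parents. For suppose both have parent $j$, and put $x=e_{j}-e_{i}$, $x'=e_{j}-e_{i'}$. Using Proposition \ref{prop. basic}(iii) twice, we can exchange $e_{i}, e_{i'}$ in $F$ for $x,x'$. With respect to the resulting facet, both $-e_{i}=x-e_{j}$ and $-e_{i'}=x'-e_{j}$ have level $0$ and negative coordinate at $e_{j}$. This contradicts Proposition \ref{prop. basic}(ii).

\noindent \emph{Step 4: counting.} Let $x$ be a neighbour which is not short and put $t=t(x)$. Suppose $x$ receives $r_{1}$ elements of the first kind and $r_{2}$ of the second kind. By Step 3 we have $r_{2} \leq t$. So we may assume $r_{1}>0$, in which case $x$ has level $0$ and $t \geq 2$. Let $-e_{i_{\nu}}$, $\nu=1, \ldots, r_{2}$, be the elements of the second kind and let $j_{\nu}$ be their parents. Then $i_{\nu} \in \Pos(x)$ and $j_{\nu} \in \Neg(x)$. For $y$ of the first kind with $x(y)=x$, we apply (b) to $x'=e_{j_{\nu}}-e_{i_{\nu}}$ and find
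\begin{equation} \label{eqn. avoid}
i_{\nu} \in A(y) \ \Longrightarrow \ \Neg(y)=\{j_{\nu}\}.
\end{equation}
Suppose $r_{2}=t$. Then $\Pos(x)$ consists of the $i_{\nu}$. Since the $j_{\nu}$ are distinct, (\ref{eqn. avoid}) forces $|\Neg(y)|=|A(y)|=1$, contradicting (\ref{eqn. area}). So $r_{2}<t$. By (\ref{eqn. avoid}), the $r_{1}$ rectangles miss $r_{2}(t-1)$ elements of $\Neg(x) \times \Pos(x)$. Therefore $r_{1}t \leq t^{2}-r_{2}(t-1)$, i.e.~$r_{1}+r_{2} \leq t+r_{2}/t<t+1$.
\end{proof}

\subsection{Quotients by del Pezzo Planes}

Casagrande has shown that a hexagon in $P$ gives the corresponding manifold the structure of an $S_{6}$-bundle \cite{Cas1}. We need a version for pentagons as well, so we give a direct proof covering both cases.

\begin{proposition} \label{prop. quotient}
Let $W$ be a del Pezzo plane of a smooth Fano polytope $P$.
\begin{enumerate}
\item[$\mathrm{(i)}$] The set $V \cap W$ is the set of vertices of a pentagon or a hexagon in the lattice $N \cap W$. The projection to $N/(N \cap W)$ maps $V \setminus W$ bijectively onto the set of vertices of a smooth Fano polytope $P/W$.\footnote{We use this bijection to regard vertices and facets of $P/W$ as elements and subsets of $V$. A bar indicates that a vector is taken modulo $W$.}
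\item[$\mathrm{(ii)}$] In the case of a hexagon, the facets of $P$ are the sets $\tau \cup G$, where $\tau$ is a facet of $P/W$ and $G$ is an edge of the hexagon. Moreover, every del Pezzo plane of $P/W$ is the image of a del Pezzo plane of $P$.
\item[$\mathrm{(iii)}$] In both cases, six vertices which form a hexagon in $P/W$ also form a hexagon in $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\pm a$, $\pm b$, $c=a+b$ be vertices spanning $W$. We apply Proposition \ref{prop. basic}(iii) to the relations $a+b=c$, $c+(-b)=a$ and $c+(-a)=b$. Starting from any facet containing $c$, we find a facet containing $a$ and $c$. So $a,b$ is a basis of $N \cap W$. Let $\mathcal{F}$ be the collection of subsets $\tau \subset V \setminus W$ such that $\tau \cup \{a,c\}$ is a facet. For each $\tau \in \mathcal{F}$, further exchanges show that
\begin{equation*}
\tau \cup \{b,c\}, \qquad \tau \cup \{a,-b\}, \qquad \tau \cup \{b,-a\}
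\end{equation*}
are facets too. The images of the $\tau \in \mathcal{F}$ are bases of $N/(N \cap W)$ and span the maximal cones of a complete fan, namely the star of the cone spanned by $a,c$ \cite[Sect.~3.1]{Ful}.

For $\tau \in \mathcal{F}$ and $v \in V$, write $v=\alpha a+\beta b+\sum_{w \in \tau}\gamma_{w}w$ and $\gamma=\sum_{w}\gamma_{w}$. The levels of $v$ with respect to $\tau \cup \{a,-b\}$ and $\tau \cup \{b,-a\}$ are $\gamma \pm(\alpha-\beta)$. Hence
\begin{equation} \label{eqn. gamma}
\gamma+|\alpha-\beta| \leq 0 \quad \text{unless} \quad v \in \tau \cup \{\pm a, \pm b\}.
\end{equation}
For $v \in W$ we have $\gamma=0$. As $v$ is primitive, it is one of $\pm a$, $\pm b$, $\pm c$. For $v \notin W$, take any $\tau$ whose cone contains $\bar{v}$. Then $\gamma>0$, so $v \in \tau$. This shows that $V \setminus W$ maps bijectively onto the set of primitive ray generators of the star. Finally, (\ref{eqn. gamma}) gives $\gamma \leq 0$ for all $\tau \in \mathcal{F}$ and all $v \in V \setminus (W \cup \tau)$. So the convex hull of these generators is a smooth Fano polytope, whose facets are the elements of $\mathcal{F}$.

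(ii) If $-c \in V$, the relations $a+(-c)=-b$ and $b+(-c)=-a$ show that $\tau \cup G$ is also a facet for the two remaining edges $G$. The cones over the sets $\tau \cup G$ cover $N_{\R}$, so there are no other facets.

Now let $\bar{v}+\bar{w}=\bar{z}$ be a relation between vertices of $P/W$. By Proposition \ref{prop. basic}(iii), there is a facet $\tau$ of $P/W$ containing $v,z$ and not $w$. Write $w=z-v+f$ with $f \in W$. The level of $w$ with respect to $\tau \cup G$ is $u_{G}(f)$. This is at most $0$ for all six edges $G$, so $f=0$. Thus all such relations lift to $P$. A del Pezzo plane is given by five vertices satisfying three such relations, as in (i), so it lifts as well.

(iii) Let $w_{i}$, $i \in \Z/6$, be the six vertices in cyclic order, so that $\bar{w}_{i-1}+\bar{w}_{i+1}=\bar{w}_{i}$. Choose $\tau_{i} \in \mathcal{F}$ containing $w_{i-1}$ and $w_{i}$, and write $w_{i+1}=w_{i}-w_{i-1}+\alpha a+\beta b$. By (\ref{eqn. gamma}) we have $\alpha=\beta$. The level of $w_{i+1}$ with respect to $\tau_{i} \cup \{a,c\}$ is $\alpha$, so $\alpha \leq 0$. Hence there are integers $n_{i} \geq 0$ with
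\begin{equation*}
w_{i-1}+w_{i+1}=w_{i}-n_{i}c.
\end{equation*}
With respect to $\tau_{i} \cup \{a,-b\}$, the vertices $w_{i+1}$ and $w_{i-2}$ have level $0$, and their coordinates at $a$ are $-n_{i}$ and $-n_{i-1}$. By Proposition \ref{prop. basic}(ii), two consecutive $n_{i}$ cannot both be positive. Suppose some $n_{i}$ is positive, say $n_{1}$. Then $n_{0}=n_{2}=0$ and $w_{2}$ is opposite to $a$ in $\tau_{1} \cup \{a,-b\}$. So some facet contains $w_{0},w_{1},w_{2}$. With respect to this facet, both $w_{5}=w_{0}-w_{1}$ and $w_{3}=w_{2}-w_{1}$ have level $0$ and negative coordinate at $w_{1}$, a contradiction. So all $n_{i}$ vanish.
\end{proof}

\noindent We call a del Pezzo plane \emph{pentagonal} or \emph{hexagonal} according to the two cases of (i).

\begin{corollary} \label{cor. hexagons}
Let $H_{1}, \ldots, H_{m}$ be the del Pezzo planes of $P$ and assume they are all hexagonal. Then their sum is direct. Dividing out any subcollection of them gives a smooth Fano polytope, whose del Pezzo planes are the images of the remaining ones. If $B$ is the quotient by all of them, then the facets of $P$ are the sets $\tau \cup G_{1} \cup \cdots \cup G_{m}$, where $\tau$ is a facet of $B$ and $G_{h}$ is an edge of the hexagon in $H_{h}$. The analogous description holds for each intermediate quotient.
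\end{corollary}
\begin{proof}
Let $h>1$. If $H_{h} \cap H_{1}$ were a line, then at least four distinct vertices of $P/H_{1}$ would lie on one line through the origin, which is impossible. So $H_{h}$ maps isomorphically onto a hexagonal plane of $P/H_{1}$. These planes are distinct by Proposition \ref{prop. quotient}(i), and they are all the del Pezzo planes of $P/H_{1}$ by Proposition \ref{prop. quotient}(ii). The corollary follows by induction on $m$.
\end{proof}

\section{Splitting of Toric Fano Manifolds}

In this section, we prove Theorem \ref{thm. intro1}. We will first treat polytopes without hexagonal planes, where the argument is short and gives a better bound. Subsequently, we will take the hexagons into account.

Following \O bro \cite{Obr}, a facet $F$ is called \emph{special} if the cone over $F$ contains the sum of all vertices. Such facets exist because the fan is complete. The sum of all vertices then has nonnegative level, so
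\begin{equation} \label{eqn. special}
\sum_{z \in V \setminus F} -u_{F}(z) \leq d.
\end{equation}
This inequality is the basis of Casagrande's bound \cite{Cas2}.

\subsection{The Case without Hexagons}

\begin{theorem} \label{thm. nohex}
Let $P$ be a smooth Fano polytope of dimension $d$ without hexagonal planes. Then $\rho(P) \leq 3d/2$.
\end{theorem}
\begin{proof}
If $P$ has a pentagonal plane $W$, then $P/W$ has no hexagonal planes (Proposition \ref{prop. quotient}(iii)) and $\rho(P)=\rho(P/W)+3$. By induction on $d$, we may therefore assume $P$ has no del Pezzo planes. Let $F$ be a special facet and let $Z=V \setminus F$. By (\ref{eqn. special}),
\begin{equation*}
2\rho(P)-d \leq \sum_{z \in Z}(2+\ell(z)).
\end{equation*}
A remote vertex contributes $1$ to the sum if it has level $-1$, and at most $0$ otherwise. Let $r(x)$ be the number of vertices assigned to the neighbour $x$ by Proposition \ref{prop. count}. Then $2+\ell(x)+r(x) \leq 2t(x)$. Indeed, the left hand side equals $2$ if $x$ is short, is at most $2+t(x)$ if $t(x) \geq 2$, and is at most $1+t(x)$ if $\ell(x)<0$. Since the $t(x)$ add up to $d$, we obtain $2\rho(P)-d \leq 2d$.
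\end{proof}

\noindent The bound is attained by sums of pentagons.

\subsection{The General Case}

\begin{theorem} \label{thm. main}
Let $P$ be a smooth Fano polytope of dimension $d$ which does not have the hexagon as a summand. Then $\rho(P) \leq 5d/3$, with equality if and only if $P$ is a sum of skew bipyramids.
\end{theorem}
\begin{proof}
A sum of skew bipyramids clearly has $\rho(P)=5d/3$. For the rest we use induction on $d$, the case $d=0$ being trivial.

\noindent \emph{Step 1: pentagons.} Suppose $P$ has a pentagonal plane $W$. Assume $P/W$ is the sum of a hexagon and a polytope spanning a subspace $U/W$. By Proposition \ref{prop. quotient}(iii), the hexagon comes from a hexagonal plane $H$ of $P$. Then $N_{\R}=H \oplus U$ and $V \subset H \cup U$, contrary to our hypothesis. So the induction hypothesis applies to $P/W$ and gives
\begin{equation*}
\rho(P)=\rho(P/W)+3 \leq \frac{5(d-2)}{3}+3<\frac{5d}{3}.
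\end{equation*}
From now on, we assume all del Pezzo planes $H_{1}, \ldots, H_{m}$ of $P$ are hexagonal.

\noindent \emph{Step 2: choice of a facet.} Let $B$ be the quotient of Corollary \ref{cor. hexagons}, which has dimension $d_{0}=d-2m$. Choose a special facet $\tau$ of $B$ and put
\begin{equation*}
Z=V \setminus (\tau \cup H_{1} \cup \cdots \cup H_{m}).
\end{equation*}
Then $\rho(P)=|Z|+4m$. Each $z \in Z$ can be written uniquely as
\begin{equation*}
z=\sum_{w \in \tau}\gamma_{w}w+\sum_{h=1}^{m}z^{(h)}, \qquad \gamma_{w} \in \Z, \quad z^{(h)} \in N \cap H_{h}.
\end{equation*}
Put $\lambda(z)=-\sum_{w}\gamma_{w}$. For $f \in N \cap H_{h}$, let $\|f\|$ be the maximum of $u_{G}(f)$ over the six edges $G$ of the hexagon. This is a positive integer if $f \neq 0$. Let $F^{z}$ be a facet of $P$ consisting of $\tau$ and, for each $h$, an edge at which the maximum $\|z^{(h)}\|$ is attained. Since $z \notin F^{z}$ and $\tau$ is special, we have
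\begin{equation} \label{eqn. lambda}
\sum_{h=1}^{m}\|z^{(h)}\| \leq \lambda(z), \qquad \sum_{z \in Z}\lambda(z) \leq d_{0}.
\end{equation}

No hexagon is a summand of $P$, so for each $h$ there is a $z \in Z$ with $z^{(h)} \neq 0$. We call $H_{h}$ \emph{private} if there is exactly one such $z$, and \emph{shared} otherwise. Define
\begin{equation*}
p(z)=\sum_{H_{h} \ \mathrm{private}}\|z^{(h)}\|, \qquad q(z)=\sum_{H_{h} \ \mathrm{shared}}\|z^{(h)}\|, \qquad \delta(z)=\lambda(z)-p(z).
\end{equation*}
Then $0 \leq q(z) \leq \delta(z)$, and $z$ has level $q(z)-\delta(z)$ with respect to $F^{z}$. Moreover $2m \leq \sum_{z}(2p(z)+q(z))$. Combining this with (\ref{eqn. lambda}), we obtain
\begin{equation} \label{eqn. cost}
3\rho(P)-5d=3|Z|+2m-5d_{0} \leq \sum_{z \in Z}c(z)-3d_{0}, \qquad c(z):=3-2\delta(z)+q(z).
\end{equation}

Let $P'$ be the quotient of $P$ by the shared planes. Let $F$ be the facet of $P'$ consisting of $\tau$ and, for each private plane $H_{h}$, an edge at which $\|z^{(h)}\|$ is attained for the unique $z$ with $z^{(h)} \neq 0$. We can and do choose each $F^{z}$ to contain $F$. From now on, neighbours, levels and the numbers $t(z)$ refer to the facet $F$ of $P'$, unless stated otherwise. The vertex $z \in Z$ has level $-\delta(z)$. By Corollary \ref{cor. hexagons}, it lies in no del Pezzo plane of $P'$. The neighbour opposite to an element of $F \setminus \tau$ lies in the same hexagon as that element and is short. The neighbour opposite to an element of $\tau$ lies in $Z$. Therefore
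\begin{equation} \label{eqn. t}
\sum_{z \in Z}t(z)=d_{0}.
\end{equation}

\noindent \emph{Step 3: the inequality.} Suppose $q(z)=\delta(z)$. Then $z$ has level $0$ with respect to $F^{z}$. So $z$ has a negative coordinate in the basis $F^{z}$, all such coordinates equal $-1$, and $z$ is opposite in $F^{z}$ to each corresponding basis element $e$. Since $z$ lies in no hexagon, $e \in \tau$. By Corollary \ref{cor. hexagons}, the set $(\tau \setminus \{e\}) \cup \{z\}$ is a facet of $B$, so $z$ is also opposite to $e$ in $F$. In particular, $z$ is a neighbour.

Consequently, a remote vertex $z \in Z$ satisfies $0 \leq q(z) \leq \delta(z)-1$. If $\delta(z)=1$, then $c(z)=1$. If $\delta(z) \geq 2$, then $c(z) \leq 0$, with equality only for $\delta(z)=2$, $q(z)=1$. We use Proposition \ref{prop. count} to assign the remote vertices $z \in Z$ with $\delta(z)=1$ to neighbours. The receiving neighbours are not short, so they lie in $Z$. If $r(z)$ is the number of vertices received by the neighbour $z \in Z$, we get
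\begin{equation} \label{eqn. transfer}
\sum_{z \in Z}c(z) \leq \sum_{z \in Z, \ t(z)>0}(c(z)+r(z)).
\end{equation}

\noindent \emph{Claim.} Every neighbour $z \in Z$ satisfies $c(z)+r(z) \leq 3t(z)$, with equality only if $z$ is short.

\noindent \emph{Proof of Claim.} We have $c(z) \leq 3-\delta(z)$ and $r(z) \leq t(z)$. If $t(z) \geq 2$, then $c(z)+r(z) \leq 3+t(z)<3t(z)$. So assume $t(z)=1$. If $\delta(z)=0$, then $z$ is short, $c(z)=3$ and $r(z)=0$. If $\delta(z) \geq 1$, then $c(z)+r(z)<3$ unless $\delta(z)=q(z)=r(z)=1$. We rule out this last case. By the first paragraph of Step 3 and $t(z)=1$, the vertex $z$ has exactly one negative coordinate in the basis $F^{z}$. It equals $-1$ and belongs to the element $e_{j} \in \tau$ to which $z$ is opposite. The coordinates of $z$ in the basis $F$ are obtained by omitting those in the shared planes, and they add up to $-1$. Hence $z=-e_{j}$ in $P'$. As $z$ has negative level, the vertex it receives is of the second kind with parent $j$, in the terminology of the proof of Proposition \ref{prop. count}. So $-e_{i}$ and $e_{j}-e_{i}$ are vertices of $P'$ for some $e_{i} \in F$. Then $z$ lies in the del Pezzo plane of $P'$ given by $a=e_{j}$, $b=-e_{i}$, a contradiction. This proves the claim.

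Together with (\ref{eqn. cost}), (\ref{eqn. t}) and (\ref{eqn. transfer}), the claim gives $3\rho(P) \leq 5d$.

\noindent \emph{Step 4: equality.} Assume $3\rho(P)=5d$. Then all neighbours of $F$ are short, and $\sum_{z}\lambda(z)=d_{0}$. Short neighbours receive nothing, so equality in (\ref{eqn. transfer}) shows that any remote $z \in Z$ has $\delta(z)=2$, $q(z)=1$. Suppose there is such a $z$. By Corollary \ref{cor. hexagons}, the facets $F^{z}$ and $F$ have the same neighbours in $Z$. These have $\delta=0$, hence $q=0$, so they have no components in the shared planes. Thus all neighbours of the facet $F^{z}$ of $P$ are short. But $z$ is a remote vertex of level $-1$ for $F^{z}$ and lies in no del Pezzo plane, which contradicts Proposition \ref{prop. count}.

So $Z$ consists of $d_{0}$ short neighbours and there are no shared planes. For each $e \in \tau$, the opposite vertex is $e'-e$ for some $e' \in F$. We have $\lambda(e'-e)=0$ if $e' \in \tau$, and $\lambda(e'-e)=1$ if $e'$ lies in a hexagon. Since the $\lambda(z)$ add up to $d_{0}$, every $e'$ lies in a hexagon. Since all planes are private, each hexagon occurs for exactly one $e \in \tau$. The automorphism group of the hexagon is transitive on its vertices, so $P$ is a sum of $d_{0}$ skew bipyramids.
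\end{proof}

\begin{corollary}[Conjecture of Assarf--Joswig--Paffenholz] \label{cor. AJP}
Let $X$ be a toric Fano manifold of dimension $d$ and Picard number $2d-k$. Then $X \cong X' \times (S_{6})^{m}$ for some $m \geq 0$ and some toric Fano manifold $X'$ of dimension at most $3k$.
\end{corollary}
\begin{proof}
Split off factors $S_{6}$ as long as possible. This does not change the number $2\dim-\rho$. So the remaining factor $X'$ has Picard number $2\dim(X')-k$, which is at most $5\dim(X')/3$ by Theorem \ref{thm. main}.
\end{proof}

\noindent If $d \geq 3k$, we can move copies of $S_{6}$ back into $X'$ until its dimension is $3k$ or $3k+1$. This is the form of the conjecture stated in the introduction.

\begin{example}
By Theorem \ref{thm. main}, a toric Fano sixfold of Picard number $10$ is either $Y \times Y$ or the product of $S_{6}$ and a toric Fano fourfold of Picard number $6$. There are ten such fourfolds and eleven such sixfolds (see the tables in \cite{Wue}), in agreement with the theorem. \hfill $\oslash$
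\end{example}

\section{Stable Tangent Bundles on Toric Fano Manifolds}

In this section, we prove Theorem \ref{thm. intro2}. We start by recalling the combinatorial criterion for stability of the tangent bundle. Subsequently, we will construct polytopes in which many hexagons are linked in a chain, estimate the degrees of their toric divisors and verify the criterion.

Let $P$ be a smooth Fano polytope with toric Fano manifold $X$. Consider the polar polytope $\Delta=\{u \in M_{\R} \ | \ u(v) \leq 1 \ \forall v \in V\}$ and let $\Delta_{v}$ be its facet $u(v)=1$. We define the \emph{weight} of $v \in V$ by
\begin{equation*}
\omega(v)=\frac{\mathrm{vol}(\Delta_{v})}{\mathrm{vol}(\Delta)},
\end{equation*}
where volumes are normalised so that the relevant lattice has covolume one. This is the anticanonical degree of the toric divisor of $v$ divided by the slope of $\mathcal{T}_{X}$. For $U \subset N_{\R}$, we write $\omega(U)=\sum_{v \in V \cap U}\omega(v)$.

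\begin{proposition}[{\cite[Prop.~1.2]{HNS}, based on \cite{Kly}, \cite{Koo}}] \label{prop. criterion}
The bundle $\mathcal{T}_{X}$ is $\mu$-stable if and only if $\omega(U)<\dim(U)$ for every linear subspace $0 \neq U \subsetneq N_{\R}$.
\end{proposition}

\subsection{Chains of Hexagons}

Wuebben's examples are $S_{6}$-bundles over products of projective lines, twisted by vertices of the hexagon, and he verifies their stability by integrating over the hexagon \cite{Wue}. We use the same kind of twist, but link several hexagons by means of projective planes.

\begin{definition} \label{def. chain}
Let $m \geq 2$ and $p,q \geq 0$ be integers with $p-q \in \{1,2\}$. Let $N$ be the lattice generated by vectors $\alpha_{h},\beta_{h}$ for $h=1, \ldots, m$ and by the following further vectors, subject only to the relations indicated:
\begin{enumerate}
\item[(i)] for each $h=1, \ldots, m-1$, a triple of vectors with sum $\alpha_{h+1}-\alpha_{h}$,
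\item[(ii)] $p$ pairs of vectors with sum $\alpha_{1}$, $q$ pairs with sum $-\alpha_{1}$ and one pair with sum $-\alpha_{m}$.
\end{enumerate}
Let $V$ consist of these triples and pairs together with the vectors $\pm\alpha_{h}$, $\pm\beta_{h}$, $\pm(\alpha_{h}+\beta_{h})$. We denote the convex hull of $V$ by $P_{m,p,q}$. \hfill $\oslash$
\end{definition}

Write $a_{h}=u(\alpha_{h})$. The polytope $\Delta$ projects onto a product of $m$ hexagons. Each fibre is a product of one triangle of side $L_{h}=3+a_{h}-a_{h+1}$ for each triple and one interval of length $2 \mp a_{h}$ for each pair with sum $\pm\alpha_{h}$. Since $|a_{h}| \leq 1$, all these lengths are at least $1$. So the inequalities which are tight at a vertex of $\Delta$ correspond to an edge of each hexagon and all but one vector of each triple and pair. These vectors form a basis of $N$. Hence $P_{m,p,q}$ is a smooth Fano polytope with vertex set $V$, and
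\begin{equation} \label{eqn. numerics}
d=4m+p+q-1, \qquad \rho(P_{m,p,q})=5m+p+q.
\end{equation}

We group the lines spanned by vertices, other than the $\R\alpha_{h}$, into \emph{blocks}. Each triple gives a block of three lines, which we say is attached to $h$ and $h+1$. Each pair with sum $\pm\alpha_{h}$ gives a block of two lines attached to $h$. Finally, $\R\beta_{h}$ and $\R(\alpha_{h}+\beta_{h})$ form a block attached to $h$. Let $k_{C}$ be the number of lines of a block $C$, and let $f_{C}$ be the function
\begin{equation*}
L_{h}^{2}/2, \qquad 2 \mp a_{h}, \qquad 2-|a_{h}|
\end{equation*}
in the three respective cases. The fibre of $\Delta$ over $(a_{1}, \ldots, a_{m}) \in [-1,1]^{m}$ has volume $f=\prod_{C}f_{C}$. Denote by $\E$ the mean over $[-1,1]^{m}$ with density proportional to $f$. Integrating over the fibres, we see that each line of a triple has weight $\E[2/L_{h}]$ and each line of any other block $C$ has weight $\E[1/f_{C}]$. Define
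\begin{equation*}
\epsilon(C,h)=-\E\left[a_{h}\frac{\partial \log f_{C}}{\partial a_{h}}\right],
\end{equation*}
which is zero unless $C$ is attached to $h$. Then
\begin{equation} \label{eqn. weights}
\omega(C)=k_{C}-1+\sum_{h}\epsilon(C,h), \qquad \omega(\R\alpha_{h})=1-\sum_{C}\epsilon(C,h).
\end{equation}
The first identity is immediate from the formulae for the weights. For example, for a triple it says $\E[6/L_{h}]=2-\E[2(a_{h}-a_{h+1})/L_{h}]$. The second follows by integrating $\partial(a_{h}f)/\partial a_{h}$ over the cube.

\begin{proposition} \label{prop. estimates}
Every line of every block has weight less than $1$. If the block $C$ is attached to $h$, then $\epsilon(C,h)>0$.
\end{proposition}
\begin{proof}
All integrals in this proof are over $[-1,1]$. Put $w(a)=2-|a|$ and define
\begin{align*}
\Lambda_{1}(a)&=(2-a)^{p}(2+a)^{q}, & \Lambda_{h+1}(a)&=\int(3+b-a)^{2}\Lambda_{h}(b)w(b) \, db, \\
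R_{m}(a)&=2+a, & R_{h}(a)&=\int(3+a-b)^{2}R_{h+1}(b)w(b) \, db.
\end{align*}
The density of $a_{h}$ is proportional to $w\Lambda_{h}R_{h}$. Note that $R_{h}'>0$ for all $h$, and $\Lambda_{h}'<0$ for $h>1$. For a positive function $g$ on $[-1,1]$, define $\kappa(g)$ to be the function $g(a)/g(-a)$ on $(0,1]$, and put $\theta=(2+a)/(2-a)>1$. The integral $\int a \, g \, w \, da$ is positive if $\kappa(g)>1$ and negative if $\kappa(g)<1$. We have $\kappa(R_{m})=\theta$ and $\kappa(\Lambda_{1})=\theta^{q-p} \leq \theta^{-1}$. We claim that
\begin{align}
&\theta<\kappa(R_{h})<\theta^{2}, && \kappa(R_{h}')<\theta && \text{for } h<m, \label{eqn. R} \\
&\kappa(\Lambda_{h})<\theta^{-1}, && \kappa(-\Lambda_{h}')>\theta^{-1} && \text{for } h>1. \label{eqn. L}
\end{align}
For $h<m$, the function $R_{h}$ is, up to a positive factor, the average of $(s+a)^{2}$, where $s=3-b \in [2,4]$ and $b$ has density proportional to $wR_{h+1}$. The upper bounds in (\ref{eqn. R}) follow because $(s+a)/(s-a)<\theta$ for $s>2$. For the lower bound, we compute
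\begin{equation*}
(2-a)(s+a)^{2}-(2+a)(s-a)^{2}=2a(3+2b-b^{2}-a^{2}) \geq 2a(1+2b).
\end{equation*}
The mean of $b$ is positive, since $\kappa(R_{h+1})>1$. So the average of the right hand side is positive, which proves (\ref{eqn. R}). The same argument applied to $\Lambda_{h}(-a)$, using $\kappa(\Lambda_{h-1})<1$, proves (\ref{eqn. L}).

We now go through the blocks. For the block in the $h$th hexagon, $\epsilon(C,h)=\E[|a_{h}|/(2-|a_{h}|)]>0$. In all other cases, $\epsilon$ is a positive multiple of $\pm\int a \, g \, w \, da$, with sign and function $g$ as in the following table. The last column follows from (\ref{eqn. R}), (\ref{eqn. L}) and $m \geq 2$.
\begin{equation*}
\begin{array}{l|c|c|l}
\text{block and index} & \text{sign} & g & \text{estimate} \\ \hline
h\text{th triple, index } h & - & \Lambda_{h}R_{h}' & \kappa(g)<1 \\
h\text{th triple, index } h+1 & + & -\Lambda_{h+1}'R_{h+1} & \kappa(g)>1 \\
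\text{pair with sum } \alpha_{1} & + & \Lambda_{1}R_{1}/(2-a) & \kappa(g)>\theta^{q-p+2} \geq 1 \\
\text{pair with sum } -\alpha_{1} & - & \Lambda_{1}R_{1}/(2+a) & \kappa(g)<\theta^{q-p+1} \leq 1 \\
\text{pair with sum } -\alpha_{m} & - & \Lambda_{m} & \kappa(g)<1
\end{array}
\end{equation*}
In each row, we conclude $\epsilon>0$.

If $C$ is not a triple, then $f_{C}>1$ almost everywhere, so its lines have weight less than $1$. A line of the $h$th triple has weight $2\E_{0}[L_{h}]/\E_{0}[L_{h}^{2}] \leq 2/\E_{0}[L_{h}]$. Here $\E_{0}$ is the mean for which $a_{h}$ and $a_{h+1}$ are independent with densities proportional to $w\Lambda_{h}$ and $wR_{h+1}$. The densities of $-a_{h}$ and $a_{h+1}$ are then mixtures of densities proportional to $\tilde{w}(a)(s+a)^{e}$, where $s \geq 2$, $e \in \{1,2\}$ and $\tilde{w}$ is $w$ or $(4-a^{2})^{q}w$. The function $\tilde{w}$ is even and decreasing on $[0,1]$, so its normalised second moment $\sigma$ is at most $1/3$. The mean of such a density is $\sigma/s$ for $e=1$ and $2s\sigma/(s^{2}+\sigma)$ for $e=2$, which is at most $1/3$ in both cases. Hence $\E_{0}[L_{h}] \geq 3-2/3>2$.
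\end{proof}

\subsection{Picard Numbers of Manifolds with Stable Tangent Bundle}

\begin{theorem} \label{thm. chain}
The toric Fano manifold of $P_{m,p,q}$ has $\mu$-stable tangent bundle.
\end{theorem}
\begin{proof}
We verify the condition of Proposition \ref{prop. criterion}. Let $0 \neq U \subsetneq N_{\R}$ be a linear subspace and put $S=\{h \ | \ \alpha_{h} \in U\}$. Let $j_{C}$ be the number of lines of the block $C$ contained in $U$, and call $C$ \emph{full} if $j_{C}=k_{C}$. If a full block with two lines is attached to $h$, then $h \in S$. If the $h$th triple is full, then $\alpha_{h+1}-\alpha_{h} \in U$, so $S$ contains both or neither of $h,h+1$. In the second case, we call the triple \emph{loose}.

Let $A$ be the span of all $\alpha_{h}$. The vectors $\alpha_{h}$ for $h \in S$ and the differences $\alpha_{h+1}-\alpha_{h}$ of the loose triples are linearly independent elements of $U \cap A$. In $N_{\R}/A$, the spans of the blocks form a direct sum, and any $k_{C}-1$ lines of a block $C$ are independent. Therefore
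\begin{equation*}
\dim(U) \geq |S|+\#\{\text{loose triples}\}+\sum_{C \ \mathrm{full}}(k_{C}-1)+\sum_{C \ \mathrm{not \ full}}j_{C}.
\end{equation*}
We subtract $\omega(U)$ and use (\ref{eqn. weights}). The terms $\epsilon(C,h)$ of the full blocks which are not loose cancel, and we are left with
\begin{equation*}
\dim(U)-\omega(U) \geq \sum_{C \ \mathrm{loose}}(3-\omega(C))+\sum_{C \ \mathrm{not \ full}}\Big(j_{C}-\omega(C \cap U)+\sum_{h \in S}\epsilon(C,h)\Big).
\end{equation*}
By Proposition \ref{prop. estimates}, the right hand side is nonnegative. Suppose it vanishes. Then there are no loose triples, each block is full or has $j_{C}=0$, and each block attached to an element of $S$ is full. If $S \neq \varnothing$, we can move along the chain and find $S=\{1, \ldots, m\}$, so that all blocks are full and $U=N_{\R}$. This is excluded. So $S=\varnothing$ and $U$ contains no vertices, in which case $\omega(U)=0<\dim(U)$.
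\end{proof}

\begin{corollary}[Theorem \ref{thm. intro2}] \label{cor. stable}
For all $d \geq 4$ we have $\lfloor 5d/4 \rfloor+1 \leq \rho^{s}(d)<5d/3$.
\end{corollary}
\begin{proof}
The tangent bundle of a nontrivial product is decomposable, hence not $\mu$-stable. So the upper bound follows from Theorem \ref{thm. main}. For $4 \leq d \leq 7$, the lower bound equals $d+2$ and is attained by the examples of \cite{Wue}. For $d \geq 8$, write $d=4m+r$ with $m \geq 2$ and $r=0,1,2,3$, and take $(p,q)=(1,0),(2,0),(2,1),(3,1)$ respectively. By (\ref{eqn. numerics}), the polytope $P_{m,p,q}$ has dimension $d$ and $\rho=5m+r+1=\lfloor 5d/4 \rfloor+1$. Now apply Theorem \ref{thm. chain}.
\end{proof}

\begin{example}
The polytope $P_{2,1,0}$ defines an $(S_{6} \times S_{6})$-bundle over $\mathbb{P}^{1} \times \mathbb{P}^{2} \times \mathbb{P}^{1}$. This is a toric Fano manifold of dimension $8$ and Picard number $11$ with $\mu$-stable tangent bundle. \hfill $\oslash$
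\end{example}

\begin{thebibliography}{Cas2}

\bibitem[AJP]{AJP} B.~Assarf, M.~Joswig and A.~Paffenholz, \emph{Smooth Fano polytopes with many vertices}, Discrete Comput.~Geom.~52 (2014) 153--194.

\bibitem[AN]{AN} B.~Assarf and B.~Nill, \emph{A bound for the splitting of smooth Fano polytopes with many vertices}, J.~Algebraic Combin.~43 (2016) 153--172.

\bibitem[Cas1]{Cas1} C.~Casagrande, \emph{Toric Fano varieties and birational morphisms}, Int.~Math.~Res.~Not.~(2003), no.~27, 1473--1505.

\bibitem[Cas2]{Cas2} C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann.~Inst.~Fourier 56 (2006) 121--130.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press (1993).

\bibitem[HNS]{HNS} M.~Hering, B.~Nill and H.~S\"u\ss{}, \emph{Stability of tangent bundles on smooth toric Picard-rank-2 varieties and surfaces}, London Math.~Soc.~Lecture Note Ser.~473, Cambridge University Press (2022) 1--25.

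\bibitem[Kly]{Kly} A.~A.~Klyachko, \emph{Equivariant bundles on toral varieties}, Math.~USSR Izvestiya 35 (1990) 337--375.

\bibitem[Koo]{Koo} M.~Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric varieties}, Adv.~Math.~227 (2011) 1700--1755.

\bibitem[Nil]{Nil} B.~Nill, \emph{Gorenstein toric Fano varieties}, Manuscripta Math.~116 (2005) 183--210.

\bibitem[\O br]{Obr} M.~\O bro, \emph{Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices}, Manuscripta Math.~125 (2008) 69--79.

\bibitem[Rey]{Rey} W.~Reynolds, \emph{On slope stability of tangent sheaves on smooth toric Fano varieties}, Ph.D.~thesis (2023).

\bibitem[Wue]{Wue} B.~J.~Wuebben, \emph{Slope stability of tangent bundles of smooth toric Fano varieties}, arXiv:2608.20411 (2026).

\end{thebibliography}

\end{document}
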